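\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{mtheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation}

\newcommand{\K}{\mathrm{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fmod}{mod}
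\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Cogen}{Cogen}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{Classification of cosilting modules over special biserial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to equivalence, the cosilting modules over every finite-dimensional special biserial algebra over an arbitrary field. Each class is represented by an explicit product of modules attached to a maximal non-kissing set of possibly infinite walks. We also determine all torsion pairs in the category of finite-dimensional modules, together with their inclusion order. The algebra need not be domestic, and no classification of pure-injective modules is used.
\end{abstract}
\subjclass[2020]{16G10, 16G20, 16S90}
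\keywords{cosilting, torsion pair, special biserial algebra, string algebra, gentle algebra, lamination}
\maketitle

A cosilting module, in the sense of Breaz and Pop (\cite{BP}), is a possibly infinite-dimensional analogue of a support $\tau^{-1}$-tilting module. Over a finite-dimensional algebra, support $\tau^{-1}$-tilting modules account only for the functorially finite torsion pairs (\cite{AIR}). By the following known result, cosilting modules account for all of them.

\begin{theorem*}[{\cite[Cor.~3.9]{An}, \cite[Lem.~4.4]{CB94}}]
Let $A$ be a left noetherian ring. Then
\[C\mapsto \big({}^{\perp_0}C\cap\fmod(A),\ \Cogen(C)\cap\fmod(A)\big)\]
is a bijection from the equivalence classes of cosilting $A$-modules to the torsion pairs in $\fmod(A)$.
\end{theorem*}

Baur and Laking (\cite{BL}) listed the cosilting modules over the cluster-tilted algebras of type $\tilde A$ over an algebraically closed field, in terms of non-crossing arcs in an annulus. Like Buan and Krause in their work on tame hereditary algebras (\cite{BK}), they select the summands from a complete list of the indecomposable pure-injective modules. The list they use, due to Puninski and Prest (\cite{PP}), applies to domestic string algebras only.

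Two lines of work have followed. Angeleri H\"ugel, Laking and Sentieri (\cite{ALS}), and later Schlegel (\cite{Sch}), parametrise the torsion pairs over any finite-dimensional algebra by maximal rigid subsets of a Ziegler spectrum. This leaves the task of finding those subsets for a given algebra. Chan and Demonet (\cite{CD}) classify the torsion classes over gentle algebras, including infinite-dimensional ones, and over Brauer graph algebras, by parametrised maximal non-crossing sets of infinite strings. They do not construct the cosilting modules. In their introduction they state the expectation that their sets describe these modules, and point to \cite{BL} as the known case.

In this paper we solve both classification problems for all finite-dimensional special biserial algebras. Our combinatorial objects are \emph{walks}: finite or infinite strings, each end of which carries a direction in which the string cannot be continued. There is one further walk for each non-uniserial indecomposable projective-injective module. A \emph{lamination} is a maximal non-kissing set $L$ of walks (Definition \ref{def:lam}). Let $\per(L)$ be the set of periodic walks in $L$, and let $\X$ be the set of maximal ideals of $\K[\Phi,\Phi^{-1}]$; for an algebraically closed field $\K$ we may identify $\X$ with $\K^*$. A \emph{decorated lamination} $t$ consists of a lamination $L$ and a subset $\Lambda_\beta\subseteq\X$ for each $\beta\in\per(L)$. To it we attach the module
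\begin{equation}\label{eq:Mt}
M(t):=\prod_{w\in L\setminus\per(L)}N(w)\ \times\prod_{\beta\in\per(L)}\Big(G_\beta\times\prod_{p\in\Lambda_\beta}M_\beta(p,\infty)\times\prod_{p\in\X\setminus\Lambda_\beta}M_\beta(p,-\infty)\Big).
\end{equation}
Here $G_\beta$, $M_\beta(p,\infty)$ and $M_\beta(p,-\infty)$ are the generic, Pr\"ufer and adic modules of the band $\beta$. With finitely many exceptions, $N(w)$ is a string module, formed with a direct sum along contracting sides and with a direct product along all other infinite sides (Definition \ref{def:N}).

\begin{mtheorem*}[Theorem \ref{thm:main}]
Let $A$ be a finite-dimensional special biserial algebra over a field $\K$. Then $M(t)$ is a cosilting module for every decorated lamination $t$, and $t\mapsto M(t)$ induces bijections
\[\bigsqcup_{L\in\mathcal L_\infty(A)}\mathcal P(\X)^{\per(L)}\ \overset{1\text{-}1}{\longleftrightarrow}\ \mathrm{Cosilt}\text{-}A,
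\qquad\qquad
\mathcal L_{\mathrm{fin}}(A)\ \overset{1\text{-}1}{\longleftrightarrow}\ \mathrm{cosilt}\text{-}A.\]
\end{mtheorem*}

\noindent In this statement $\mathcal L_{\mathrm{fin}}(A)$ consists of the laminations all of whose walks are finite, $\mathcal L_\infty(A)$ consists of the other laminations, and $\mathcal P(\X)$ is the power set of $\X$. The set $\mathrm{cosilt}\text{-}A$ consists of the equivalence classes of cosilting modules with a finite-dimensional representative, and $\mathrm{Cosilt}\text{-}A$ consists of the other classes. The corresponding torsion pairs and their inclusions are described in Theorem \ref{thm:tors}.

The Main Theorem applies to the algebra of any triangulated surface without punctures (Corollary \ref{cor:surface}), and the annulus gives back the theorem of Baur and Laking (Remark \ref{rem:recover}). For a finite-dimensional gentle algebra, decorated laminations are the sets of Chan and Demonet in different notation. In that case Theorem \ref{thm:tors} is their theorem, with a new proof, and the Main Theorem confirms their expectation. The finite-dimensional part of the classification is known for string algebras (\cite{EJR}) and gentle algebras (\cite{BDMTY,PPP}), and the language of kissing comes from \cite{Mc,PPP}. We also use the graph maps of Crawley-Boevey and Krause (\cite{CB89,CB98,Kr}), the lexicographic order on strings that goes back to \cite{GP}, and Ringel's treatment of eventually periodic strings (\cite{Ri}). The recent preprint \cite{Sa} relates geodesic laminations to the Ziegler spectrum of a string algebra; we do not use it.

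The article is organised around two compactness arguments, which take the place of a list of pure-injective modules. Section \ref{sec:tors} deals with torsion pairs. After recalling strings and bands (Section \ref{sec:strings}) and introducing walks (Section \ref{sec:walks}), we obtain the lamination of a torsion pair by maximising a function on a compact space of walks (Section \ref{sec:torslam}). Section \ref{sec:cosilt} deals with cosilting modules. We define the factors of $M(t)$ (Section \ref{sec:modules}) and compute their injective copresentations (Section \ref{sec:copres}). The second compactness argument shows that $M(t)$ cogenerates all torsion-free modules, whatever their dimension (Section \ref{sec:arecosilt}). Section \ref{sec:class} contains the classification and the case of surfaces.

\begin{notation*}
Modules are left modules, and $\fmod(A)\subseteq\Mod(A)$ is the subcategory of finitely presented ones. We put $D=\Hom_\K(-,\K)$. For a vertex $v$ we write $X_v=e_vX$, $P(v)=Ae_v$ and $E(v)=D(e_vA)$. Paths are composed from right to left.

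For a class $\mathcal N$ of modules, $\mathcal N^{\perp_0}$, ${}^{\perp_0}\mathcal N$ and ${}^{\perp_1}\mathcal N$ consist of the $X\in\Mod(A)$ with $\Hom_A(\mathcal N,X)=0$, $\Hom_A(X,\mathcal N)=0$ and $\Ext^1_A(X,\mathcal N)=0$ respectively. The direct summands of products of copies of $C$ form $\Prod(C)$, and the submodules of such products form $\Cogen(C)$. For a map $\sigma$ between injective modules, let
\[\cC_\sigma=\{X\in\Mod(A)\mid \Hom_A(X,\sigma)\text{ is surjective}\}.\]
Note that $\cC_\sigma\subseteq{}^{\perp_1}\ker\sigma$. A module $C$ is \textbf{cosilting} if there is such a $\sigma$ with $\ker\sigma\cong C$ and $\cC_\sigma=\Cogen(C)$. Cosilting modules $C$ and $C'$ are \textbf{equivalent} if $\Prod(C)=\Prod(C')$.
\end{notation*}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Torsion pairs over special biserial algebras.}\label{sec:tors}

From now on $\K$ is a field and $A=\K Q/I$, with $Q$ finite and $I$ admissible, is \textbf{special biserial}. This means that at most two arrows start, and at most two arrows end, at each vertex, and that for each arrow $a$ there is at most one arrow $b$ with $ba\notin I$ and at most one arrow $b'$ with $ab'\notin I$. A non-trivial path that is non-zero in $A$ is therefore determined by its length and its first arrow, and also by its length and its last arrow. If $I$ is generated by paths, then $A$ is a \textbf{string algebra}.

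\subsection{Background on strings and bands.}\label{sec:strings}

Let $\B$ be the set of non-uniserial indecomposable projective-injective $A$-modules. The next lemma is standard (\cite{SW,WW}). We recall the proof to show that the field plays no role.

\begin{lemma}\label{lem:sb}
Let $P=P(v)\in\B$, say $P\cong E(v')$. Then there are two paths $c_P,c'_P$ from $v$ to $v'$, of length at least two, with different first arrows and different last arrows, each of which spans $\soc P$. The space $\K c_P$ is an ideal, and $\bar A:=A/\sum_{P\in\B}\K c_P$ is a string algebra. Every indecomposable module outside $\B$ is an $\bar A$-module.
\end{lemma}
\begin{proof}
For an arrow $a$, the module $Aa$ is uniserial, and the non-zero paths beginning with $a$ form a basis. Suppose that arrows $a\ne b$ start at $v$ and that $Aa\cap Ab\neq0$; this holds if $P(v)\in\B$. Then $Aa\cap Ab=Ac=Ac'$ for paths $c,c'$ beginning with $a,b$, and these have length at least two by admissibility. Their last arrows differ. Otherwise, say, $c=c'r$ for a non-trivial path $r$, and $c'\in Ac'r$ forces $c'=0$.

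We have $c\in\lambda c'+\rad(A)c'$ with $\lambda\neq0$. If $gc'\ne0$ for an arrow $g$, then $gc=0$, so the generator $gc'$ of $\rad(A)c'$ lies in $\rad^2(A)c'$, which is impossible. Hence $c=\lambda c'$ and $\rad(A)c=0$. Also $c\rad(A)=0$, since $c$ and $c'$ have different first arrows. It follows that $\soc P(v)=\K c$. If $c$ ends at $v'$, counting paths gives $\dim E(v')\le\dim P(v)$, so $P(v)\cong E(v')$ lies in $\B$.

Once all these intersections are factored out, the non-zero paths are linearly independent, so $\bar A$ is a string algebra. Finally, a module that is not annihilated by $c_P$ contains a copy of the injective module $P$.
\end{proof}

For such a $P$, the projective $\bar A$-module at $v$ is $P/\soc P$ and the injective $\bar A$-module at $v'$ is $\rad P$. The other indecomposable projectives and injectives are the same over $A$ and $\bar A$.

\begin{definition}
A \textbf{string} $x$ is a quiver whose underlying graph is a non-empty, possibly infinite, interval $|x|$ of $\Z$, together with a quiver morphism to $Q$, which we regard as a labelling. The elements $i\in|x|$ are called \textbf{positions}, and $v_i$ denotes the label of $i$. We require that two arrows which start at the same position, or end at the same position, have different labels, and that every directed segment is labelled by a path that is non-zero in $\bar A$.

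The \textbf{step} from a position $i$ to a neighbour $j$ goes \textbf{down} if the arrow points from $i$ to $j$, and \textbf{up} otherwise. A non-empty interval $u\subseteq|x|$, regarded as a string, is a \textbf{top interval} if all steps leaving it go down. It is a \textbf{bottom interval} if all steps leaving it go up.
\end{definition}

Isomorphisms of strings preserve labels and are given by translations or reflections. The string modules
\[M(x)=\bigoplus_{i\in|x|}\K z_i\ \subseteq\ M^\Pi(x)=\prod_{i\in|x|}\K z_i\]
have $z_i$ at the vertex $v_i$. An arrow $a$ acts coordinatewise, sending $z_i$ to $z_j$ if $i\overset{a}{\to}j$, and to zero if there is no such $j$. Top intervals give quotients and bottom intervals give submodules.

A string $\beta$ is \textbf{periodic} if it is invariant under a non-zero translation. We fix one representative of each isomorphism class of periodic strings. No reflection preserves $\beta$: it would either reverse an arrow or exchange two arrows that start, or end, at the same position. So the automorphisms of $\beta$ are the powers of a minimal translation $\Phi$. Thus $M(\beta)$ is free of finite rank over $R:=\K[\Phi,\Phi^{-1}]$, and the functor
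\[M(\beta,-):=M(\beta)\otimes_R-\colon\Mod(R)\to\Mod(A)\]
is exact and preserves products and direct limits. We identify each $p\in\X$ with the monic irreducible polynomial, different from $\Phi$, that generates it. Let $W$ be the $R$-module of all formal series $\sum_{m\in\Z}\lambda_m\Phi^m$. Then $W\cong DR$ is an injective cogenerator, and $M(\beta,W)=M^\Pi(\beta)$.

\begin{theorem}[{\cite{BR}; see also \cite[Thms.~1.1 and 1.2]{CB18}}]\label{thm:BR}
The indecomposable finite-dimensional $\bar A$-modules are the string modules $M(x)$, for finite strings $x$, and the band modules $M(\beta,R/p^n)$, for periodic strings $\beta$, $p\in\X$ and $n\geq1$.
\end{theorem}

We call $x$, respectively $\beta$, the \textbf{associated string}. If $X$ has associated string $x$, there are maps
\begin{equation}\label{eq:sandwich}
M(x)\twoheadrightarrow X\hookrightarrow M^\Pi(x).
\end{equation}
For a band module they are induced by $R\twoheadrightarrow R/p^n\hookrightarrow W$.

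An \textbf{overlap} from a string $x$ to a string $y$ is an isomorphism $\theta$ from a top interval of $x$ to a bottom interval of $y$. It defines the \textbf{graph map} $f_\theta\colon M^\Pi(x)\to M^\Pi(y)$, which projects onto the first interval and then includes the second. The next two lemmas are versions of results in \cite{CB89,CB98,Kr}.

\begin{lemma}\label{lem:graph}
Distinct overlaps from $x$ to $y$ are disjoint as subsets of $|x|\times|y|$. Every homomorphism $M(x)\to M^\Pi(y)$ is a unique, possibly infinite, linear combination of graph maps.
\end{lemma}
\begin{proof}
A linear map that respects the vertices is a matrix $(\lambda_{ij})$, indexed by the pairs $(i,j)\in|x|\times|y|$ with equal labels. Join $(i,j)$ to $(i',j')$ whenever $i\overset a\to i'$ and $j\overset a\to j'$ for some $a$. The projections from this graph to $x$ and to $y$ are locally injective. Hence each connected component is an isomorphism from an interval of $x$ to an interval of $y$, and each overlap is a component.

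The matrix commutes with the arrows exactly when it is constant on components and $\lambda_{ij}=0$ in the following two cases: an arrow of $x$ ending at $i$ has no counterpart at $j$, or an arrow of $y$ starting at $j$ has no counterpart at $i$. The components on which neither case occurs are the overlaps.
\end{proof}

\begin{lemma}\label{lem:hom}
Let $X,Y$ be finite-dimensional string or band modules with associated strings $x,y$, and suppose that $\Hom_A(X,Y)\neq0$. If there is no finite overlap from $x$ to $y$, then $X$ and $Y$ are band modules with the same $\beta$ and the same $p$.
\end{lemma}
\begin{proof}
By \eqref{eq:sandwich}, a non-zero map $X\to Y$ gives a non-zero map $h\colon M(x)\to M^\Pi(y)$. So there is an infinite overlap, and $x$ and $y$ are periodic. An isomorphism between half-lines of periodic strings extends to the whole strings. Hence $x=y=\beta$ and, by disjointness, the overlaps are the powers of $\Phi$. Therefore $h$ is $R$-linear. If $X=M(\beta,R/p^m)$ and $Y=M(\beta,R/q^n)$, then both $p^m$ and $q^n$ annihilate $h$, so $p=q$.
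\end{proof}

The duality $D$ takes string and band modules over $A$ to string and band modules over $A^{\mathrm{op}}$. It exchanges up with down, top with bottom, and torsion with torsion-free. We will use the duals of our statements about $\fmod(A)$ without separate proof.

\begin{lemma}\label{lem:intervals}
Let $(\T,\F)$ be a torsion pair in $\fmod(A)$.
\begin{enumerate}
\item Let $X$ be a finite-dimensional string or band module, and let $u$ be a finite top interval of its associated string. Then $\Hom_A(X,M(u))\ne0$. If $X\in\T$, then $M(u)\in\T$.
\item If $y$ is a finite string and $M(y)\notin\F$, then $y$ has a bottom interval $u$ with $M(u)\in\T$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{(1)} This is clear for string modules. The copy of $R/p^n$ in $W$ consists of the series annihilated by $p^n$. These are the solutions of a linear recurrence of order $n\deg p$, so any $n$ consecutive coefficients can be prescribed. Hence the map $M(\beta,R/p^n)\subseteq M^\Pi(\beta)\to M(u)$ is non-zero for all $n$ and surjective for large $n$. If one of the modules $M(\beta,R/p^n)$ is in $\T$, then so is its quotient $M(\beta,R/p)$, and therefore so are all of them.

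\textbf{(2)} Choose an indecomposable submodule $X\in\T$ of $M(y)$. It is a string or band module. By Lemma \ref{lem:hom} there is a finite overlap from its associated string to $y$, and (1) applies.
\end{proof}

\subsection{Walks and laminations.}\label{sec:walks}

A string has a left side and a right side. Each side is either infinite or has an end; in particular, a string with one position has two ends.

\begin{definition}\label{def:walk}
Attach to each end of a string a \textbf{virtual step}, which leaves the string and goes up or down. We require that the string cannot be prolonged at that end by an actual step in that direction. A position is a \textbf{peak} if both steps leaving it go down, and a \textbf{deep} if both go up. If there is at least one peak or deep, the result is called an \textbf{ordinary walk}. Top and bottom intervals of a walk are defined as for strings, but virtual steps are taken into account.
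\end{definition}

Directed segments have bounded length, so an infinite side contains infinitely many peaks and deeps. In particular, periodic strings are walks. For each vertex $v$ there is, up to isomorphism, one walk $\iota_v$ with a deep labelled $v$ and no peak. Its string is that of the injective $\bar A$-module at $v$. Dually, there is one walk $\pi_v$ with a peak labelled $v$ and no deep. The other ordinary walks have both a peak and a deep, and we call them \textbf{proper}.

\begin{definition}\label{def:lam}
For an ordinary walk $w$, let $\Sub(w)$, respectively $\Fac(w)$, be the set of isomorphism classes of the modules $M(u)$, where $u$ is a finite bottom, respectively top, interval of $w$. For each $P=P(v)\cong E(v')$ in $\B$ we make two amendments. We add $P$ to $\Sub(\iota_{v'})$ and to $\Fac(\pi_v)$. We also introduce a symbol $\rho_P$, called an \textbf{exceptional walk}, with
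\[\Sub(\rho_P):=\Sub(\iota_{v'})\setminus\{P\},\qquad\Fac(\rho_P):=\Fac(\pi_v)\setminus\{P\}.\]
A \textbf{walk} is an ordinary walk, taken up to isomorphism, or an exceptional walk. Exceptional walks count as finite.

For a set $L$ of walks, put $\Sub(L)=\bigcup_{w\in L}\Sub(w)$ and $\Fac(L)=\bigcup_{w\in L}\Fac(w)$. The set $L$ is \textbf{non-kissing} if $\Fac(L)\cap\Sub(L)=\emptyset$. A \textbf{lamination} is a maximal non-kissing set of walks. A \textbf{decorated lamination} is a pair $t=(L,(\Lambda_\beta)_{\beta\in\per(L)})$, where $L$ is a lamination and $\Lambda_\beta\subseteq\X$.
\end{definition}

Finite strings are determined up to isomorphism by their modules (\cite{BR}), so these notions are purely combinatorial. If $A$ is a string algebra, then $\B$ is empty and there are no amendments.

\begin{example}
Let $Q$ be the Kronecker quiver $1\rightrightarrows2$. Virtual steps go up at the vertex $1$ and down at the vertex $2$. There is one periodic walk $\beta$. A walk with exactly one end is determined by its first vertex and its first arrow, and two distinct such walks kiss exactly when their first arrows agree. Four laminations contain $\beta$, each consisting of $\beta$ and two such walks. Together with their decorations, they correspond to the sets of closed points of the projective line over $\K$.
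\end{example}

We need two constructions. The first is the addition of hooks from \cite{BR}. To \textbf{complete} a string at an end, attach a virtual step up if the string cannot be prolonged upwards there. Otherwise prolong it by one step up, then by as many steps down as possible, and attach a virtual step down. In both cases the step leaving the old end goes up. No finite bottom interval contains one of the new positions, since the outward steps from these positions go down. Completing a finite string $u$ at one end and then at the other gives a walk $\hat u$. Its bottom intervals are those of the string $u$.

The second is a space of walks. Let $\Omega$ be the set of ordinary walks $w$ with $0\in|w|$, \emph{not} taken up to isomorphism. A basic neighbourhood of $w$ consists of the walks that have the same labels and the same steps, actual or virtual, in a window $[-n,n]$. Since directed segments have bounded length, the conditions in Definition \ref{def:walk} can be tested in windows of bounded size. So $\Omega$ is a closed subset of a product of finite sets, and hence is compact. We add the finitely many exceptional walks to $\Omega$ as isolated points. Then every finite walk is an isolated point of $\Omega$.

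\subsection{Torsion pairs are decorated laminations.}\label{sec:torslam}

For a torsion pair $(\T,\F)$ in $\fmod(A)$, define
\[L(\T):=\{w\mid\Sub(w)\subseteq\F\text{ and }\Fac(w)\subseteq\T\}.\]
This set is non-kissing. The points of $\Omega$ that represent its members form a closed subset $\Omega(\T)$, since a failure of either inclusion is visible in a finite window. We will also use that
\begin{equation}\label{eq:P}
\text{if }P\in\B\text{ and }\rad P\in\F,\text{ then }P\in\F\text{ or }P\in\T.
\end{equation}
Indeed, every proper submodule of $P$ is then torsion-free. The next proposition shows that $L(\T)$ is large.

\begin{proposition}\label{prop:key}
Every finite string $u$ with $M(u)\in\F$ has a top interval $u'$ with $M(u')\in\Sub(L(\T))$.
\end{proposition}
\begin{proof}
Number the positions so that $0$ is a deep of $\hat u$. Let $\Omega_0\subseteq\Omega$ be the closed set of ordinary walks that have the same label at $0$, and the same two steps leaving $0$, as $\hat u$. For $w\in\Omega_0$ put
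\[r(w)=\sum_{n\ge0}\epsilon_n3^{-n},\]
where $\epsilon_n$ is $1$ or $-1$ according as the step from $n$ to $n+1$ goes up or down, and $\epsilon_n=0$ if $n\notin|w|$. Define $l(w)$ in the same way, using the steps from $-n$ to $-n-1$. Both functions are continuous, and we claim the following.
\begin{enumerate}
\item[$(*)$] If two walks in $\Omega_0$ agree on $[0,j]$ but have different steps from $j$ to $j+1$, then one of these steps goes up and the other goes down. The walk that goes up has the larger value of $r$.
\end{enumerate}
Indeed, $j\geq1$ by the definition of $\Omega_0$. No directed segment passes through the deep $0$, so the part $[0,j]$ decides whether an actual step in a given direction is possible. Since $A$ is special biserial, it also determines the label of that step. This proves the first assertion. The second holds because $\sum_{n>j}3^{-n}<3^{-j}$. The analogue of $(*)$ holds on the left.

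Let $Z$ be the set of $w\in\Omega_0$ such that $l(w)\ge l(\hat u)$, $r(w)\ge r(\hat u)$, and $M(x)\in\F$ for every finite bottom interval $x$ of $w$. It is compact and contains $\hat u$. Choose $w\in Z$ with $l(w)+r(w)$ maximal.

We show that $M(y)\in\T$ for every finite top interval $y$ of $w$. If not, the dual of Lemma \ref{lem:intervals}(2) gives a top interval $y=[i,j]$ of $w$ with $M(y)\in\F$. As $0$ is a deep, $i\neq0\neq j$. By symmetry there are two cases.

Suppose that $i<0<j$. The walk $\hat y$ goes up at both ends of $y$, where $w$ goes down. So $l(\hat y)>l(w)$ and $r(\hat y)>r(w)$. Its bottom intervals give submodules of $M(y)$. Hence $\hat y\in Z$, which contradicts the choice of $w$.

Suppose that $0<i\le j$. Delete everything to the right of $j$ and complete at $j$. This gives a walk $w'\in\Omega_0$ with $l(w')=l(w)$ and $r(w')>r(w)$. Let $x$ be a finite bottom interval of $w'$, so that $x\subseteq(-\infty,j]$. The step from $i-1$ to $i$ goes up. Hence $x':=x\cap(-\infty,i-1]$ is empty or a bottom interval of $w$. Moreover, $x'':=x\cap y$ is empty or a bottom interval of the string $y$. The exact sequence
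\[0\to M(x')\to M(x)\to M(x'')\to0\]
shows that $M(x)\in\F$. Thus $w'\in Z$, which is again a contradiction.

Next we find $u'$. Let $j\ge0$ be the largest position of $u$ such that $w$ and $\hat u$ agree on $[0,j]$, and apply $(*)$ together with $r(w)\ge r(\hat u)$. If $j$ is not the last position of $u$, then the step from $j$ to $j+1$ goes down in $u$ and up in $w$. If $j$ is the last position, then this step goes up in $\hat u$, and so also in $w$. Define $i\le0$ symmetrically. Then $u'=[i,j]$ is a top interval of the string $u$ and a bottom interval of the walk $w$.

It remains to take the amendments into account. Since $w$ has a deep, we have shown that $w\in L(\T)$, unless $w=\iota_{v'}$ where $P=E(v')$ belongs to $\B$ but not to $\F$. In that case $\rad P\in\F$, so $P\in\T$ by \eqref{eq:P}. Then $\rho_P\in L(\T)$ and $M(u')\in\Sub(\rho_P)$.
\end{proof}

For a set $L$ of walks and a family $t=(L,(\Lambda_\beta)_{\beta\in\per(L)})$ with $\Lambda_\beta\subseteq\X$, put
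\begin{align*}
\cS(t)&:=\Sub(L)\cup\{M(\beta,R/p)\mid\beta\in\per(L),\ p\in\Lambda_\beta\},\\
\cQ(t)&:=\Fac(L)\cup\{M(\beta,R/p)\mid\beta\in\per(L),\ p\notin\Lambda_\beta\}.
\end{align*}

\begin{proposition}\label{prop:torslam}
Let $(\T,\F)$ be a torsion pair in $\fmod(A)$. Let $t$ consist of $L=L(\T)$ and the sets $\Lambda_\beta=\{p\in\X\mid M(\beta,R/p)\in\F\}$. Then $t$ is a decorated lamination, and
\[\T={}^{\perp_0}\cS(t)\cap\fmod(A),\qquad\F=\cQ(t)^{\perp_0}\cap\fmod(A).\]
\end{proposition}
\begin{proof}
Let $\beta\in\per(L)$ and $p\notin\Lambda_\beta$. Then $M(\beta,R/p)$ has an indecomposable submodule $X\in\T$. By Lemma \ref{lem:intervals}(1), a finite overlap from the string of $X$ to $\beta$ would give a module in $\T\cap\Sub(\beta)$, which is impossible. By Lemma \ref{lem:hom} and comparison of dimensions, $X=M(\beta,R/p)$. Thus $\cQ(t)\subseteq\T$ and $\cS(t)\subseteq\F$, and the construction of $t$ is self-dual.

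To prove the two equalities, it now suffices by duality to show that every indecomposable $Y\in\F$ has a non-zero map to a module in $\cS(t)$. If $Y=E(v')\in\B$, then $\iota_{v'}\in L$ and $Y\in\cS(t)$. If $Y$ is a string module, use Proposition \ref{prop:key}. Let $Y=M(\beta,R/p^n)$. If $\beta\in L$, then $M(\beta,R/p)$ is a submodule of $Y$, so it lies in $\cS(t)$; it is also a quotient of $Y$. Suppose that $\beta\notin L$. We have $\Sub(\beta)\subseteq\F$ by the dual of Lemma \ref{lem:intervals}(1), so $\Fac(\beta)\not\subseteq\T$. The dual of Lemma \ref{lem:intervals}(2), followed by Proposition \ref{prop:key}, gives a finite top interval $u'$ of $\beta$ with $M(u')\in\Sub(L)$. By Lemma \ref{lem:intervals}(1), $\Hom_A(Y,M(u'))\ne0$.

It remains to prove that $L$ is maximal. Let $w\notin L$. By duality we may assume that $\Sub(w)\not\subseteq\F$. Suppose that some string module in $\Sub(w)$ is not in $\F$. Then Lemma \ref{lem:intervals}(2), followed by the dual of Proposition \ref{prop:key}, gives a module in $\Sub(w)\cap\Fac(L)$. Otherwise $w=\iota_{v'}$, where $P=P(v)\cong E(v')$ lies in $\B$, $\rad P\in\F$ and $P\notin\F$. Then $P\in\T$ by \eqref{eq:P}, so $\pi_v\in L$ and $P\in\Sub(w)\cap\Fac(L)$. In neither case is $L\cup\{w\}$ non-kissing.
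\end{proof}

For decorated laminations $t=(L,(\Lambda_\beta))$ and $t'=(L',(\Lambda'_\beta))$, write $t\le t'$ if
\[\Fac(L)\cap\Sub(L')=\emptyset\qquad\text{and}\qquad\Lambda'_\beta\subseteq\Lambda_\beta\text{ for all }\beta\in\per(L)\cap\per(L').\]

\begin{theorem}\label{thm:tors}
The assignment
\[t\mapsto(\T_t,\F_t):=\big({}^{\perp_0}\cS(t)\cap\fmod(A),\ \cQ(t)^{\perp_0}\cap\fmod(A)\big)\]
is a bijection from the decorated laminations to the torsion pairs in $\fmod(A)$. Its inverse is given by Proposition \ref{prop:torslam}. Moreover, $\T_t\subseteq\T_{t'}$ if and only if $t\le t'$.
\end{theorem}
\begin{proof}
We first show that $\Hom_A(\cQ(t),\cS(t'))=0$ if and only if $t\le t'$. If $t\not\le t'$, the two sets have a common member. Let $t\le t'$, and suppose that $f\colon X\to Y$ is non-zero, with $X\in\cQ(t)$ and $Y\in\cS(t')$. If $X\in\B$, then $f$ is not injective, since otherwise $X\cong Y$ would lie in $\Fac(L)\cap\Sub(L')$. So $f$ factors through $X/\soc X\in\Fac(L)$. We may therefore assume that $X\notin\B$ and, dually, that $Y\notin\B$. A finite overlap between the associated strings would give a member of $\Fac(L)\cap\Sub(L')$. By Lemma \ref{lem:hom}, $X=Y=M(\beta,R/p)$ with $p\in\Lambda'_\beta\setminus\Lambda_\beta$, a contradiction.

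Now let $t=(L,(\Lambda_\beta))$ be a decorated lamination, and let $(\T,\F)$ be the torsion pair with $\F=\cQ(t)^{\perp_0}\cap\fmod(A)$. Then $\cQ(t)\subseteq\T$. Since $t\le t$, we also have $\cS(t)\subseteq\F$. Hence $L\subseteq L(\T)$, and equality holds by maximality. The same two inclusions show that $\Lambda_\beta=\{p\mid M(\beta,R/p)\in\F\}$. So $t$ is the decorated lamination attached to $(\T,\F)$ in Proposition \ref{prop:torslam}. That proposition also recovers every torsion pair from its decorated lamination by the stated formula, which proves the bijection.

Finally, $\T_t$ is the smallest torsion class containing $\cQ(t)$. So $\T_t\subseteq\T_{t'}$ if and only if $\Hom_A(\cQ(t),\cS(t'))=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cosilting modules over special biserial algebras.}\label{sec:cosilt}

\subsection{The modules of a decorated lamination.}\label{sec:modules}

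For $p\in\X$, let $R/p^\infty=\varinjlim R/p^n$ and $\hat R_p=\varprojlim R/p^n$. The \textbf{generic}, \textbf{Pr\"ufer} and \textbf{adic} modules of a periodic walk $\beta$ are
\[G_\beta:=M(\beta,\K(\Phi)),\qquad M_\beta(p,\infty):=M(\beta,R/p^\infty),\qquad M_\beta(p,-\infty):=M(\beta,\hat R_p).\]

Let $w$ be a proper walk. At each end whose virtual step goes down, delete the outermost peak and all positions beyond it, and call the resulting string $w^\circ$. It is the union of the finite bottom intervals of $w$, and these are exactly the finite bottom intervals of the string $w^\circ$. Dually, at each end whose virtual step goes up, delete the outermost deep and all positions beyond it. This gives the union $w^\bullet$ of the finite top intervals of $w$.

\begin{definition}\label{def:N}
Put $\bar N(w):=M^\Pi(w^\circ)$ if $w$ is proper, and
\[\bar N(\iota_v):=E(v),\qquad\bar N(\pi_v):=0,\qquad\bar N(\rho_P):=\rad P.\]
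Let $w$ be a non-periodic walk. An infinite side of $w$ is \textbf{contracting} if there is an overlap from a periodic string $\beta$ to $w^\circ$ whose image is a half-line on that side. We then call $\beta$ the \textbf{band} of the side. Let $N(w)\subseteq\bar N(w)$ be the submodule of elements whose coordinates are eventually zero along each contracting side.
\end{definition}

For eventually periodic sides this is Ringel's construction (\cite{Ri}). If $w$ has no contracting side, then $N(w)=\bar N(w)$. Every module in $\Sub(w)$ embeds in $N(w)$. If $w$ is finite, then $N(w)$ is zero or belongs to $\Sub(w)$. All factors of the module $M(t)$ in \eqref{eq:Mt} are now defined.

\begin{proposition}\label{prop:tf}
For every decorated lamination $t$, we have $M(t)\in\T_t^{\perp_0}$.
\end{proposition}
\begin{proof}
The class $\T_t^{\perp_0}$ consists of the modules all of whose finite-dimensional submodules lie in $\F_t$. It is closed under products and directed unions. Recall that the lamination of $t$ is $L=L(\T_t)$.

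Let $\beta\in\per(L)$. The module $M(\beta)$ is a directed union of modules in $\Sub(\beta)$. A torsion-free $R$-module $V$ is a directed union of free modules of finite rank, so $M(\beta,V)\in\T_t^{\perp_0}$. This covers the generic and adic modules. For $p\in\Lambda_\beta$, the Pr\"ufer module is the union of the modules $M(\beta,R/p^n)\in\F_t$. For a finite walk $w\in L$ we have $N(w)\in\F_t$.

Let $w\in L$ be infinite and non-periodic, and suppose that $N(w)$ has an indecomposable submodule $X\in\T_t$. Let $x$ be its associated string, and consider the non-zero map $h\colon M(x)\to X\subseteq M^\Pi(w^\circ)$. By Lemma \ref{lem:intervals}(1), a finite overlap from $x$ to $w^\circ$ would give a module in $\T_t\cap\Sub(w)$. So all overlaps are infinite, $x=\beta$ is periodic, and $X=M(\beta,R/p^n)$ for some $p$ and $n$.

Choose an overlap $\theta$ that has a non-zero coefficient in $h$. Since $w$ is not periodic, the image of $\theta$ is a half-line, and its side is contracting. For $m\in\Z$, let $\lambda_m$ be the coefficient in $h$ of the overlap $\theta\Phi^m$, and put $s=\sum_m\lambda_m\Phi^m\in W$. We have $h\circ p(\Phi)^n=0$, so the uniqueness in Lemma \ref{lem:graph} gives $p^ns=0$. As $m$ tends to infinity in one of the two directions, the position $\theta\Phi^m(0)$ is defined and moves out along the contracting side. The coordinate of $h(z_0)$ at this position is $\lambda_m$. Since $h(z_0)\in N(w)$, it follows that $s$ lies in $\K(\!(\Phi)\!)$ or in $\K(\!(\Phi^{-1})\!)$. These are fields, so $s=0$. This contradicts $\lambda_0\ne0$.
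\end{proof}

\subsection{Injective copresentations.}\label{sec:copres}

We now choose an injective copresentation $\sigma$ of each factor of $M(t)$ and compute $\cC_\sigma$. Modules in this subsection may have any dimension.

\subsubsection{Walks.}
Let $w$ be an ordinary walk. We use the letter $k$ for its peaks and $d$ for its deeps. If a directed segment runs from $k$ to $d$, let $c_{dk}\in A$ be its path, multiplied by the sign of $d-k$. Otherwise let $c_{dk}=0$. If $P=P(v)\cong E(v')$ lies in $\B$, we regard $\rho_P$ as having one peak $k$, labelled $v$, and one deep $d=0$, labelled $v'$, with $c_{dk}=c_P$. For any walk $w$ and any module $X$, define
\[\partial_{w,X}:=(c_{dk})\colon\bigoplus_kX_{v_k}\to\bigoplus_dX_{v_d},\qquad
\bar\sigma_w:=D(\partial_{w,A})\colon\prod_dE(v_d)\to\prod_kE(v_k).\]
Since $\partial_{w,X}=\partial_{w,A}\otimes_AX$, adjunction gives
\begin{equation}\label{eq:adj}
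\Hom_A(X,\bar\sigma_w)\cong D(\partial_{w,X}).
\end{equation}

\begin{lemma}\label{lem:pres}
Let $w$ be proper. The $A$-module $M(w^\bullet)$ is presented by one generator $g_k$ at the vertex $v_k$ for each peak $k$ of $w$, and one relation $\sum_kc_{dk}g_k=0$ for each deep $d$ of $w$.
\end{lemma}
\begin{proof}
Let $H$ be the module with this presentation. Then $g_k\mapsto z_k$ defines a surjection $H\to M(w^\bullet)$. Call the non-trivial maximal directed segments that start at a peak $k$ its arms. By the condition on virtual steps, every arrow starting at $v_k$ begins an arm. So every non-zero path starting at $v_k$ is an initial part of an arm or extends one. An arm that ends at a deep outside $w^\bullet$ annihilates $g_k$, and two arms that end at the same deep give the same element of $H$. The surjection is therefore bijective provided that $cg_k=0$ for every path $c$ that properly extends an arm at $k$.

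Suppose that the arm ends at a deep $d$. Then either $c_{dk}g_k=0$, or $c_{dk}g_k=-c_{dk'}g_{k'}$ for a second peak $k'$. In the latter case $c_{dk}$ and $c_{dk'}$ have different last arrows, so every arrow annihilates one of them. Hence $cg_k=0$.

Otherwise the arm is followed by a virtual step down, so $c$ is zero in $\bar A$. If $c\neq0$ in $A$, then $P(v_k)\in\B$, and by Lemma \ref{lem:sb} the path $c$ is proportional to a path that properly extends the other arm at $k$. That arm ends at a deep, because $w$ is proper. So $cg_k=0$ by the first case.
\end{proof}

\begin{lemma}\label{lem:walk}
For every walk $w$, we have $\ker\bar\sigma_w\cong\bar N(w)$ and $\cC_{\bar\sigma_w}=\Fac(w)^{\perp_0}$.
\end{lemma}
\begin{proof}
By \eqref{eq:adj}, $X\in\cC_{\bar\sigma_w}$ if and only if $\ker\partial_{w,X}=0$. Let $w$ be proper. By Lemma \ref{lem:pres}, $\ker\partial_{w,X}$ is the space of maps $M(w^\bullet)\to X$ that vanish on almost all $z_k$. These are the maps that factor through the projection onto $M(u)$ for some finite top interval $u$ of $w$. This gives the second statement. By Lemma \ref{lem:pres} over $A^{\mathrm{op}}$, the cokernel of $\partial_{w,A}$ is the direct sum module of the opposite string of $w^\circ$. Its dual is $M^\Pi(w^\circ)$, which gives the first statement.

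For $w=\iota_v$, $\pi_v$ and $\rho_P$, the kernel of $\bar\sigma_w$ is $E(v)$, $0$ and $\rad P$ respectively. The kernel of $\partial_{w,X}$ is $0$, $\Hom_A(P(v),X)$ and $\Hom_A(P/\soc P,X)$ respectively. The set $\Fac(w)$ is empty in the first case. In the other two it consists of $P(v)$, respectively $P/\soc P$, and some of its quotients.
\end{proof}

For proper $w$, the resulting embedding $M^\Pi(w^\circ)\to\prod_dE(v_d)$ is \emph{local}: the component at $d$ records exactly the coordinates on the directed segments of $w^\circ$ that end at $d$.

\subsubsection{Bands.}
Let $\beta$ be periodic. Restricting $\bar\sigma_\beta$ and its kernel to direct sums gives a complex of $(A,R)$-bimodules
\begin{equation}\label{eq:band}
0\to M(\beta)\to\bigoplus_dE(v_d)\xrightarrow{\ \sigma_{\beta,R}\ }\bigoplus_kE(v_k),
\end{equation}
whose terms are free of finite rank over $R$. For an $R$-module $V$, put $\sigma_{\beta,V}:=\sigma_{\beta,R}\otimes_RV$. Its source and target are finite direct sums of modules $E(v)\otimes_\K V$, so they are injective. Note that $\sigma_{\beta,W}=\bar\sigma_\beta$.

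\begin{lemma}\label{lem:band}
The following statements hold.
\begin{enumerate}
\item $\ker\sigma_{\beta,V}=M(\beta,V)$ for every $R$-module $V$.
\item If $V$ is a non-zero injective $R$-module, then $\cC_{\sigma_{\beta,V}}=\Fac(\beta)^{\perp_0}$.
\item If $V=\hat R_p$, then $\cC_{\sigma_{\beta,V}}=M(\beta,R/p)^{\perp_0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{(1)} The complex \eqref{eq:band} gives a natural map $M(\beta,V)\to\ker\sigma_{\beta,V}$. Both sides are left exact in $V$ and preserve products. By Lemma \ref{lem:walk} the map is an isomorphism for the injective cogenerator $W$. Hence it is one for all $V$.

\textbf{(2)} There are isomorphisms
\[\Hom_A(X,E(v)\otimes_\K V)\cong\Hom_\K(X_v,V)\cong\Hom_R(R\otimes_\K X_v,V),\]
natural in $V$. By Yoneda's lemma, $\Hom_A(X,\sigma_{\beta,V})\cong\Hom_R(\delta,V)$ for a map $\delta$ between free $R$-modules that does not depend on $V$. If $V$ is injective, the cokernel is $\Hom_R(\ker\delta,V)$. The module $\ker\delta$ is free, since $R$ is a principal ideal domain. So $\cC_{\sigma_{\beta,V}}$ is the same for all non-zero injective $V$. Take $V=W$ and apply Lemma \ref{lem:walk}.

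\textbf{(3)} By the displayed isomorphisms, $\Hom_A(X,\sigma_{\beta,V})$ is an $R$-linear map between products of copies of $\hat R_p$, and its reduction modulo $p$ is $\Hom_A(X,\sigma_{\beta,R/p})$. A map between $p$-adically complete modules is surjective if and only if it is so modulo $p$. Hence $\cC_{\sigma_{\beta,V}}=\cC_{\sigma_{\beta,R/p}}$.

Let $\eta\colon\bigoplus_dP(v_d)\to\bigoplus_kP(v_k)$ be the presentation of $M(\beta)$ in Lemma \ref{lem:pres}. It is $R$-linear, and $\sigma_{\beta,R}\cong DA\otimes_A\eta$. Thus $\sigma_{\beta,R/p}\cong DA\otimes_A(\eta\otimes_RR/p)$, where $\eta\otimes_RR/p$ is a presentation of $M(\beta,R/p)$ by finitely generated projectives. For such a projective $P'$ we have $\Hom_A(X,DA\otimes_AP')\cong D\Hom_A(P',X)$. So the cokernel of $\Hom_A(X,\sigma_{\beta,R/p})$ is $D\Hom_A(M(\beta,R/p),X)$.
\end{proof}

\subsubsection{Contracting sides.}
Let $w$ be a non-periodic walk. Let $\sigma_w$ be the restriction of $\bar\sigma_w$ to the submodules of families that are eventually zero along each contracting side. These submodules are injective, since $A$ is noetherian. By locality, $\ker\sigma_w\cong N(w)$.

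\begin{lemma}\label{lem:split}
Let $\beta_1,\dots,\beta_m$, where $0\le m\le2$, be the bands of the contracting sides of $w$. There are $R$-modules $V_1,\dots,V_m$ such that
\[\bar N(w)\cong N(w)\oplus\bigoplus_{i=1}^mM(\beta_i,V_i).\]
Moreover, $\Fac(w)^{\perp_0}=\cC_{\sigma_w}\cap\bigcap_{i=1}^m\Fac(\beta_i)^{\perp_0}$.
\end{lemma}
\begin{proof}
Choose an overlap $\theta_i$ that identifies a half-line of $\beta_i$ with a half-line on the $i$th contracting side. Let $W_i\subseteq W$ consist of the series that are eventually zero in the direction of this half-line, and put $V_i=W/W_i$. The module $W_i$ is $\K(\!(\Phi)\!)$ or $\K(\!(\Phi^{-1})\!)$, so it is divisible and hence injective. Therefore $W\to V_i$ splits, and $V_i$ is a non-zero injective module.

Consider families modulo those that are eventually zero along the $i$th side. Using $\theta_i$, the resulting quotient of $\bar\sigma_w$ is identified with the corresponding quotient of $\bar\sigma_{\beta_i}$, which is $\sigma_{\beta_i,V_i}$. We obtain an exact sequence of two-term complexes of injective modules
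\[0\to\sigma_w\to\bar\sigma_w\to\bigoplus_i\sigma_{\beta_i,V_i}\to0.\]
On kernels it induces a map $\gamma\colon\bar N(w)\to\bigoplus_iM(\beta_i,V_i)$ with kernel $N(w)$. Consider the graph map $f_{\theta_i}\colon M(\beta_i,W)\to\bar N(w)$. By locality, the $i$th component of $\gamma f_{\theta_i}$ is induced by $W\to V_i$. Any other component is zero, because the image of $f_{\theta_i}$ is supported on a half-line on the $i$th side. So $\gamma$ is a split epimorphism, which proves the first statement.

Apply $\Hom_A(X,-)$ to the sequence of complexes, which splits in each degree. The connecting map vanishes, as $\gamma$ splits. So the three cokernels form a short exact sequence, and $\cC_{\bar\sigma_w}=\cC_{\sigma_w}\cap\bigcap_i\cC_{\sigma_{\beta_i,V_i}}$. Now use Lemmas \ref{lem:walk} and \ref{lem:band}(2).
\end{proof}

\begin{remark}\label{rem:limit}
If $w$ belongs to a lamination $L$, then so do the bands $\beta_i$. This follows from the maximality of $L$, since $\Sub(\beta_i)\subseteq\Sub(w)$ and $\Fac(\beta_i)\subseteq\Fac(w)$.
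\end{remark}

\subsection{Decorated laminations are cosilting modules.}\label{sec:arecosilt}

Fix a decorated lamination $t=(L,(\Lambda_\beta))$, and write $(\T,\F)=(\T_t,\F_t)$. Let $\sigma$ be the product of the copresentations $\sigma_w$ and $\sigma_{\beta,V}$ of the factors in \eqref{eq:Mt}. Then $\ker\sigma\cong M(t)$.

\begin{lemma}\label{lem:half}
We have
\[\F\subseteq\Cogen(M(t))\subseteq\T^{\perp_0}=\cC_\sigma\subseteq{}^{\perp_1}M(t),\]
and $\Cogen(M(t))$ is a torsion-free class in $\Mod(A)$.
\end{lemma}
\begin{proof}
The class $\cC_\sigma$ is the intersection of the classes of the factors. By Lemma \ref{lem:band}, the generic and Pr\"ufer modules of $\beta$ contribute $\Fac(\beta)^{\perp_0}$, and the adic module at $p$ contributes $M(\beta,R/p)^{\perp_0}$. Together with Lemma \ref{lem:split} and Remark \ref{rem:limit}, this gives $\cC_\sigma=\cQ(t)^{\perp_0}$. This class equals $\T^{\perp_0}$, since both consist of the modules whose finite-dimensional submodules lie in $\F$. By Proposition \ref{prop:tf}, it contains $\Cogen(M(t))$.

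Let $0\to X'\to X\to X''\to0$ be exact, with $X',X''\in\Cogen(M(t))$. Since $\Ext_A^1(X'',M(t))=0$, every map $X'\to M(t)$ extends to $X$. Hence $X\in\Cogen(M(t))$, and $\Cogen(M(t))$ is a torsion-free class.

Every module in $\cS(t)$ embeds in $M(t)$; for the members of $\Sub(\beta)$, use $M(\beta)\subseteq G_\beta$. A non-zero $Y\in\F$ has a non-zero map to a module in $\cS(t)$, by Theorem \ref{thm:tors}. The image of this map is in $\Cogen(M(t))$, and so is its kernel, by induction on $\dim Y$. Thus $Y\in\Cogen(M(t))$.
\end{proof}

We must still pass from $\F$ to the infinite-dimensional modules in $\T^{\perp_0}$. This is where we use that $N(w)$ is a full direct product along sides that are not eventually periodic.

\begin{proposition}\label{prop:cosilting}
We have $\Cogen(M(t))=\T^{\perp_0}=\cC_\sigma$. In particular, $M(t)$ is a cosilting module and $\Cogen(M(t))\cap\fmod(A)=\F$.
\end{proposition}
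\begin{proof}
By Lemma \ref{lem:half}, $({}^{\perp_0}M(t),\Cogen(M(t)))$ is a torsion pair in $\Mod(A)$. The class $\T^{\perp_0}$ is closed under submodules. So it suffices to show that a module $X\in\T^{\perp_0}$ with $\Hom_A(X,M(t))=0$ is zero. Note that $\Ext^1_A(X,M(t))=0$ as well.

\textbf{Step 1:} We show that $\Hom_A(X,\bar N(w))=0$ for all $w\in L$. Fix $\beta\in\per(L)$, and let $\mathcal V$ be the class of $R$-modules $V$ with $\Hom_A(X,M(\beta,V))=0$. It is closed under products and submodules. It contains $\K(\Phi)$, and hence every vector space over $\K(\Phi)$. It contains $R/p^\infty$ for $p\in\Lambda_\beta$. For $p\notin\Lambda_\beta$, consider the exact sequence
\[0\to\hat R_p\to\hat R_p[p^{-1}]\to R/p^\infty\to0.\]
The middle term is a vector space over $\K(\Phi)$, and $\Ext^1_A(X,M(\beta,\hat R_p))=0$. So $R/p^\infty\in\mathcal V$ in this case too. The modules $R/p^\infty$ cogenerate $\Mod(R)$, and therefore $\mathcal V=\Mod(R)$. Taking $V=W$ settles the periodic walks. The other walks are settled by Lemma \ref{lem:split} and Remark \ref{rem:limit}.

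By \eqref{eq:adj} and Lemma \ref{lem:walk}, it follows that $\partial_{w,X}$ is surjective for every $w\in L$.

\textbf{Step 2:} Suppose that $X\neq0$. Choose a vertex $v$ and a non-zero element $\xi\in(\soc X)_v$. Let $\Omega_v\subseteq\Omega(\T)$ be the compact set of walks in which $0$ is a deep labelled $v$. For $w\in\Omega_v$, let $\xi_0\in\bigoplus_dX_{v_d}$ have the entry $\xi$ at $d=0$ and zero elsewhere. For a finite-dimensional submodule $Y\subseteq X$ containing $\xi$, put
\[Z_Y:=\{w\in\Omega_v\mid\xi_0\notin\operatorname{im}\partial_{w,Y}\}.\]
A preimage of $\xi_0$ involves only finitely many peaks. It is therefore also a preimage for every walk that agrees with $w$ in a large enough window. So $Z_Y$ is closed.

We show that $Z_Y$ is non-empty. The module $Y$ lies in $\F$, so it is cogenerated by $M(t)$. In turn, $M(t)$ is cogenerated by the modules $\bar N(w)$ with $w\in L$, because $N(w)\subseteq\bar N(w)$ and every $R$-module embeds in a product of copies of $W$. Hence there are $w\in L$ and $f\colon Y\to\bar N(w)\subseteq\prod_dE(v_d)$ with $f(\xi)\ne0$. Under \eqref{eq:adj}, $f$ corresponds to a linear form $(\phi_d)_d$ on $\bigoplus_dY_{v_d}$ that vanishes on the image of $\partial_{w,Y}$. The component of $f(\xi)$ at $d$ is the form $a\mapsto\phi_d(a\xi)$ on $e_{v_d}A$. As $\xi$ is in the socle, there is a deep $d$ with $v_d=v$ and $\phi_d(\xi)\neq0$. Translating $d$ to $0$ gives a point of $Z_Y$.

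Since $Z_{Y+Y'}\subseteq Z_Y\cap Z_{Y'}$, compactness gives a walk $w$ that lies in every $Z_Y$. The image of $\partial_{w,X}$ is the union of the images of the maps $\partial_{w,Y}$, so it does not contain $\xi_0$. This contradicts Step 1.
\end{proof}

\subsection{The classification.}\label{sec:class}

The following theorem is the Main Theorem.

\begin{theorem}\label{thm:main}
Let $A$ be a finite-dimensional special biserial algebra over a field.
\begin{enumerate}
\item The assignment $t\mapsto M(t)$ induces a bijection from the decorated laminations to the equivalence classes of cosilting $A$-modules. The torsion pair of $M(t)$ in $\fmod(A)$ is $(\T_t,\F_t)$.
\item The class of $M(t)$ has a finite-dimensional representative if and only if all walks of $t$ are finite. In that case $M(t)$ is itself finite-dimensional.
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{(1)} Combine Proposition \ref{prop:cosilting}, Theorem \ref{thm:tors} and the theorem quoted at the start of the paper.

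\textbf{(2)} Let $L$ be the lamination of $t$. If all its walks are finite, then the compact space $\Omega(\T_t)$ is discrete. So $L$ is finite and $M(t)$ is finite-dimensional.

Suppose that $L$ contains an infinite walk. Move the position $0$ out along an infinite side and pass to a limit point in $\Omega(\T_t)$. This gives a walk $w\in L$ that is infinite on both sides. The module $M(w)$ is a directed union of modules in $\Sub(w)$, so it lies in $\T_t^{\perp_0}=\Cogen(M(t))$.

Assume that $M(t)$ is equivalent to a finite-dimensional cosilting module $C$. Then $M(w)$ has a non-zero map to an indecomposable summand $Y\in\F_t$ of $C$. We have $\Ext^1_A(C,C)=0$, whereas $M(\beta,R/p^{2n})$ is a non-split self-extension of $M(\beta,R/p^n)$. So $Y$ is not a band module. If $Y\in\B$, then the image of the map is an $\bar A$-module and lies in $\rad Y$. In every case, $M(w)$ has a non-zero map to a finite-dimensional string module in $\F_t$. By Lemma \ref{lem:graph}, some module in $\Fac(w)$ then lies in $\F_t$. This contradicts $\Fac(w)\subseteq\T_t$.
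\end{proof}

We finish by expressing the result for surfaces. Let $\mathrm S$ be a compact connected oriented surface with non-empty boundary, and let $\mathrm M\subseteq\partial\mathrm S$ be a finite set that meets every boundary component. Let $A(\Gamma)$ be the gentle algebra of a triangulation $\Gamma$ of $(\mathrm S,\mathrm M)$ (\cite{ABCJP}). Its vertices are the internal arcs of $\Gamma$, its arrows are the angles of triangles between two internal arcs, and its relations are the compositions of two arrows in the same triangle.

Consider the planar tree dual to the lift of $\Gamma$ to the universal cover. It has a trivalent vertex for each triangle and a leaf for each boundary segment. A \textbf{line} is a maximal unoriented path in this tree without backtracking; we exclude the paths that merely go round one marked point. A \textbf{curve} is an orbit of lines under the deck group. It is \textbf{closed} if its lines have non-trivial stabiliser. Two curves, possibly equal, \textbf{cross} if they have lines whose four ends are distinct and alternate in the circular order on the leaves and ends of the tree. Slide each finite end along its boundary segment to a marked point, always in the same direction. Curves then become arcs between marked points, arcs that are infinite on one or both sides, and primitive closed curves, with the usual notion of crossing.

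\begin{corollary}\label{cor:surface}
The equivalence classes of cosilting $A(\Gamma)$-modules are in bijection with the maximal non-crossing collections of curves in $(\mathrm S,\mathrm M)$, each equipped with a subset of $\X$ for every closed curve that it contains.
\end{corollary}
\begin{proof}
We use the usual dictionary between kissing and crossing (cf.\ \cite{PPP2}). Here $\B$ is empty. A line turns left or right in each triangle. One kind of turn is a step up and the other is a step down, and the step is virtual when it leads to a boundary segment. A string with at least two positions determines a path in the tree up to deck transformations. At an end, it can be prolonged in a given direction exactly when the corresponding side of the next triangle is an internal arc. Similarly, no arrow ends (respectively starts) at a vertex exactly when both steps up (respectively down) from its arc lead to boundary segments. The paths with no peak and no deep are the excluded ones. So curves correspond to walks, and closed curves correspond to periodic walks.

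Two lines with four distinct alternating ends must meet. Since the tree is trivalent, they share a finite path with at least one edge and no leaf. For lines that share such a path, the ends alternate exactly when one line leaves it by a left turn at both ends, and the other by a right turn at both ends. This says that the shared path is a top interval of one walk and a bottom interval of the other. So non-crossing collections are non-kissing sets, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}\label{rem:recover}
Let $\mathrm S$ be an annulus and let $\K$ be algebraically closed, so that $\X=\K^*$. The curves are the finite arcs, the asymptotic arcs and one closed curve $\beta$, which crosses exactly the arcs that join the two boundary components. A maximal collection that contains an asymptotic arc also contains $\beta$. Conversely, suppose that it contains $\beta$. Some marked point is not separated from $\beta$ by any finite arc of the collection, so by maximality there is an asymptotic arc. Thus the two bijections of the Main Theorem become those of \cite{BL}. For the appropriate direction of sliding, $w^\circ$ is the string of the arc of $w$ and the walks $\pi_v$ become the arcs of $\Gamma$, so the modules $M(t)$ agree as well.
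\end{remark}

\begin{remark}
Over a domestic string algebra every infinite side is eventually periodic, and the non-zero factors of $M(t)$ are among the indecomposable pure-injective modules of \cite{Ri,PP}. In general, a lamination may contain walks with sides that are not eventually periodic. Curves of irrational slope on a torus with one boundary component are examples; compare the Sturmian words in \cite{DMP}. For such a walk we do not claim that $N(w)$ is indecomposable. Theorem \ref{thm:main} gives one explicit module in each equivalence class, without listing the indecomposable objects of $\Prod(M(t))$.
\end{remark}

\end{document}
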